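# A short proof of De Felice's positivity theorem for factorizations of codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a finite maximal code over $\{a,b\}$ containing $a^p$, with $p$ prime. De Felice proved that a factorization $C-1=P(a+b-1)S$ is positive if $S$ has degree at most one in $b$ and satisfies a support condition. She deduced the factorization conjecture for $(p,4)$-codes. We prove her theorem by comparing coefficients twice, using no result from the theory of codes, and we give a short proof of the application. A separate final section shows that the support condition can be dropped.

## 1. Statements and previous work

Let $A=\{a,b\}$, and let $1$ be the empty word. We identify a set of words with the formal sum of its elements, so $A=a+b$. For a noncommutative polynomial $X\in\mathbb Z\langle A\rangle$ we use the following notation.

- $(X,w)$ is the coefficient of the word $w$. We say that $w$ *occurs* in $X$ if $(X,w)\ne0$.
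- $X\ge0$ means that all coefficients of $X$ are nonnegative.
- $X_i$ is the part of $X$ supported on words with exactly $i$ letters $b$.
- $\deg_bX$ is the largest $i$ with $X_i\neq0$.

A *factorization* of a finite maximal code $C\subseteq A^+$ is a pair $P,S\in\mathbb Z\langle A\rangle$ such that

$$C-1=P(A-1)S. \tag{1}$$

It is *positive* if $P,S$ or $-P,-S$ have all their coefficients in $\{0,1\}$.

Reutenauer [9] proved that every finite maximal code has a factorization. Schützenberger's factorization conjecture says that it has a positive one (see [2]). Every factorization is positive when the words of $C$ have at most $m\le3$ letters $b$. This is due to Restivo [8] for $m=1$, to De Felice and Reutenauer [7] for $m=2$, and to De Felice [4] for $m=3$.

In the next three theorems, **$C$ is a finite maximal code over $A$ with $a^p\in C$, where $p$ is prime.** The first is the main theorem of [5], and the second is its application to $(p,4)$-codes.

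**Theorem A** (De Felice [5, Theorem 4.2]). *Let $(P,S)$ be a factorization of $C$ with $\deg_bS\le1$. Suppose that*

$$\text{whenever a word } wba^j \text{ occurs in } S, \text{ so does } a^j. \tag{H}$$

*Then $(P,S)$ is positive.*

**Theorem B** (De Felice [5, Theorem 4.3]). *If every word of $C$ has at most four letters $b$, then every factorization of $C$ is positive. In particular, $C$ satisfies the factorization conjecture.*

We also prove a stronger form of Theorem A.

**Theorem C.** *Every factorization $(P,S)$ of $C$ with $\deg_bS\le1$ is positive.*

### The previous proof

The only proofs of Theorems A and B that I know are those in [5]. The later papers [3, 6] address the weaker triangle conjecture and related questions.

The proof of Theorem A in [5] imports two theorems from [4]: one settles the case $\deg_bS=0$, and the other describes the top components of a factorization. A four-case analysis [5, Lemma 4.1] then shows that $S$ may be taken nonnegative. Next, an extremal argument [5, Lemma 4.2] and an induction on the number of $b$'s give $P\ge0$. Finally, a result of [9] bounds the coefficients by $1$.

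### What is new

We treat $P$ first and $S$ second. The coefficient that De Felice examines at an extremal word in [5, Lemma 4.2] satisfies an exact identity at *every* word, namely (2) below. This identity needs no information on the sign of $S_1$, and it gives $P\ge0$ at once. The sign of $S_1$ then follows from the top component of (1). This removes the two imported theorems, the case analysis, the extremal argument and the induction on the number of $b$'s.

The remaining ingredients are familiar. Step 1 below is as in [5], top components were used in [4], and Step 4 is a standard argument (see [2, 9]), included for completeness.

The only outside fact in our proof of Theorem A is the irreducibility of $1+a+\dots+a^{p-1}$. Reutenauer's existence theorem is needed only for the last sentence of Theorem B. The cases $m\le3$ are not assumed.

Theorem C appears to be new. Its proof is not needed for Theorems A and B.

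## 2. Proof of Theorem A

**Step 1: normalization.** A code contains at most one power of $a$. So setting $b=0$ in (1) gives
$$P_0S_0=1+a+\dots+a^{p-1}.$$
This polynomial is irreducible in $\mathbb Z[a]$. After replacing $(P,S)$ by $(-P,-S)$ if necessary, one of $P_0,S_0$ is therefore $1$ and the other is $1+a+\dots+a^{p-1}$. In particular, $(a-1)S_0=a^d-1$ with $d\in\{1,p\}$.

**Step 2: $P\ge0$.** Write (1) as
$$C-1=Pa^d-P+PR,\qquad\text{where } R=bS_0+(A-1)(S-S_0).$$
By (H), every word occurring in $R$ ends in $ba^j$ for some $j<d$. Hence no word occurring in $PR$ ends in $a^d$. For any word $u$, comparing the coefficients of $ua^d$ gives

$$(P,u)-(P,ua^d)=(C,ua^d)\ge0. \tag{2}$$

Thus $(P,u)\ge(P,ua^d)\ge(P,ua^{2d})\ge\cdots$. This sequence is eventually zero because $P$ is a polynomial. So $(P,u)\ge0$.

**Step 3: $S\ge0$.** Put $k=\deg_bP$ and $h=\deg_bS$. The top component of (1) is $C_{k+h+1}=P_kbS_h$. That is,

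$$(P,u)(S,v)=(C,ubv)\ge0 \tag{3}$$

whenever $u$ has $k$ letters $b$ and $v$ has $h$ letters $b$. Choose $u$ occurring in $P_k$. Then $(P,u)>0$ by Step 2, so $S_h\ge0$. Since $h\le1$ and $S_0\ge0$, we get $S\ge0$.

**Step 4: the coefficients are at most $1$.** Both $P$ and $S$ have constant term $1$, so they are invertible as formal power series. Inverting $1-C=P(1-A)S$ gives
$$S\,(1+C+C^2+\cdots)\,P=(1-A)^{-1}=\sum_{w\in A^*}w.$$
The three factors on the left are nonnegative and have constant term $1$. So every coefficient of $P$ or $S$ is at most the corresponding coefficient on the right, which is $1$. ∎

## 3. Proof of Theorem B

Step 1 and identity (3) hold for every factorization of $C$. Step 4 applies as soon as $P,S\ge0$. Call a factorization *normalized* if $P_0,S_0\ge0$.

When $\deg_bS=1$, write
$$S_1=\sum_j s_j\,ba^j\quad\text{with } s_j\in\mathbb Z[a],\qquad\text{and put } s=\sum_js_j.$$

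**Lemma.** *If $(P,S)$ is normalized, $\deg_bS=1$ and $k=\deg_bP$, then $S_1\ge0$ and $P_k\ge0$.*

*Proof.* By (3), all nonzero coefficients of $P_k$ and $S_1$ have one common sign. In particular $s\ne0$, and its leading coefficient has that sign. By (1),
$$C_1=P_0bS_0+P_0(a-1)S_1+P_1S_0(a-1).$$
Apply the linear map $a^iba^j\mapsto a^i$. It preserves nonnegativity and kills the last term, so

$$P_0\cdot\bigl(S_0(1)+(a-1)s\bigr)\ge0. \tag{4}$$

The leading coefficient of this polynomial is the product of those of $P_0$ and $s$. Hence the common sign is positive. ∎

*Proof of Theorem B.* Let $(P,S)$ be a factorization, which we may take normalized. Put $k=\deg_bP$ and $h=\deg_bS$. By (3), $k+h+1\le4$. Reversing all words exchanges the roles of $P$ and $S$, so we may assume $h\le1$. If (H) holds, Theorem A applies.

Otherwise $h=1$ and $k\le2$, and there is a $j$ with $s_j\ne0$ and $(S_0,a^j)=0$. By normalization and the Lemma, $S$, $P_0$ and $P_k$ are nonnegative. By Step 4, it remains only to show that $P_1\ge0$ when $k=2$. In that case
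$$C_3=P_1bS_1+P_2bS_0+P_2aS_1-P_2S_1.$$

Fix a word $u$ with one letter $b$, and sum the coefficients of $uba^iba^j$ over all $i\ge0$. The first term contributes $(P,u)\,s_j(1)$. The second contributes nothing, since $(S_0,a^j)=0$. The last two cancel, since the extra letter $a$ only shifts $i$. Hence $(P,u)\,s_j(1)\ge0$. As $s_j(1)>0$, we get $(P,u)\ge0$.

So every factorization of $C$ is positive, and one exists by [9]. ∎

## 4. Two by-products

The argument also gives the other two positivity theorems of [5].

**Arbitrary degree in $b$.** Steps 1, 2 and 4 do not use $\deg_bS\le1$. So if $S\ge0$ satisfies (H), then $(P,S)$ is positive. This is [5, Theorem 4.1].

**Arbitrary exponent.** Suppose $a^n\in C$, where $n\ge1$ need not be prime. Let $(P,S)$ be a factorization satisfying $P_0,S_0\ge0$ and (H). Multiplying (1) on the right by $P_0$ gives
$$(C-1)P_0=Pa^n-P+PRP_0,$$
with $R$ as in Step 2. Every word occurring in $RP_0$ ends in $ba^j$ with $j\le\deg S_0+\deg P_0=n-1$. Hence
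$$(P,u)-(P,ua^n)=(CP_0,ua^n)\ge0,$$
and $P\ge0$ as before. For words $u$ with one letter $b$, only $R_1=bS_0+(a-1)S_1$ matters. So $P_1\ge0$ even if (H) is assumed only for the words of $S_1$. This gives [5, Theorem 4.4].

## 5. Proof of Theorem C

De Felice asks whether (H) can be dropped from her Theorem 4.1 [5, Remark 4.1]. Theorem C answers this when $\deg_bS\le1$. We do not settle the question for larger degrees.

Let $(P,S)$ be normalized. By Theorem A we may assume $\deg_bS=1$. The Lemma gives $S\ge0$, so by Step 4 it suffices to prove $P\ge0$. Step 1 leaves two cases.

### Case 1: $P_0=1$ and $S_0=1+a+\dots+a^{p-1}$

Choose a residue $r$ modulo $p$ such that $t=\sum_{j\equiv r}s_j$ is nonzero. Let $\varphi$ be the linear map that sends $wba^j$ to $w$ when $j\equiv r \pmod p$, and sends all other words to $0$. Then $\varphi(xa^p)=\varphi(x)$ for every word $x$. Applying $\varphi$ to
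$$C-1=P(a^p-1)+PbS_0+P(A-1)S_1$$
gives
$$0\le\varphi(C)=P\bigl(1+(a-1)t\bigr)+Pbt.$$

Setting $b=0$ shows that $1+(a-1)t\ge0$. The coefficients of this polynomial sum to $1$, so it is a monomial $a^m$. Since $t\ne0$, we have $m\ge1$ and $t=1+a+\dots+a^{m-1}$. For every word $u$, the coefficient of $ub$ in $\varphi(C)=Pa^m+Pbt$ is therefore $(P,u)$. Hence $P\ge0$.

### Case 2: $S_0=1$ and $P_0=1+a+\dots+a^{p-1}$

Now (4) reads $P_0+(a^p-1)s\ge0$. Thus $(s,a^i)\le1$ for $i<p$, and $(s,a^i)\le(s,a^{i-p})$ for $i\ge p$. So all coefficients of $s$ are at most $1$. Since $S_1\ge0$, it follows that $S_1$ is a set of words $a^iba^j$, with at most one word for each $i$. In particular, every word has at most one prefix in $S_1$.

Consider the series $F=S^{-1}(1-A)^{-1}$, and write $F(w)$ for its coefficients. (The equation $SF=A^*$ is the one studied for factorizing languages; see [1].) From $F=(1-A)^{-1}-S_1F$ we obtain

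$$
\begin{aligned}
F(w)&=1 &&\text{if $w$ has no prefix in $S_1$,}\\
F(xw)&=1-F(w) &&\text{if $x\in S_1$.}
\end{aligned}
\tag{5}
$$

So $F$ takes only the values $0$ and $1$.

**Claim.** *For any two words $v,v'$ there is a word $z$ such that $F(vza^N)=F(v)$ and $F(v'za^N)=F(v')$ for all $N\ge0$.*

*Proof.* By (5), deleting a prefix in $S_1$ from $v$ or $v'$ does not affect the corresponding equality. So we may assume that neither word has such a prefix, and then $F(v)=F(v')=1$. If both are powers of $a$, take $z=1$.

Otherwise, say $v'$ contains $b$. Any $z$ beginning with $b$ works for $v'$, because a prefix of $v'za^N$ with exactly one $b$ is then a prefix of $v'$. It remains to choose such a $z$ that works for $v$.

- If $vb\notin S_1$, take $z=bb$. Then $vza^N$ has no prefix in $S_1$.
- If $vb\in S_1$, take $z=bvb$. Applying (5) twice gives $F(vb\,vb\,a^N)=F(a^N)=1$.

This proves the Claim.

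By (1) we have $P=(1-C)F$, that is,

$$(P,u)=F(u)-\sum_{u=cv,\ c\in C}F(v). \tag{6}$$

Suppose that $(P,u)<0$ for some word $u$. There are two possibilities.

- If $F(u)=0$, then $u=cv$ with $c\in C$ and $F(v)=1$. Apply the Claim to $u,v$. By (6), $(P,uza^N)\le0-1$ for all $N$.
- If $F(u)=1$, then $u=cv=c'v'$ with distinct $c,c'\in C$ and $F(v)=F(v')=1$. Apply the Claim to $v,v'$. By (6), $(P,uza^N)\le1-2$ for all $N$.

Either way, infinitely many words occur in the polynomial $P$, which is impossible. Hence $P\ge0$. ∎
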